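\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newcommand{\loc}{\operatorname{loc}}

\title{Hamiltonian cycles in $H$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a graph $H$, and let $G$ be given as the intersection graph of connected subgraphs of a subdivision of $H$. Can we decide in polynomial time whether $G$ has a Hamiltonian cycle? This is known to be possible when $H$ is an edge or a cycle, while the problem is NP-complete if $H$ is part of the input, even when $H$ is a tree. We show that the answer is yes for every fixed $H$, and that one can even find a cycle of maximum weight. In particular, the Hamiltonian cycle problem is polynomial-time solvable in chordal graphs of bounded leafage. The proof adapts the method of Chudnovsky, Scott and Seymour for disjoint paths in tournaments.
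\end{abstract}

\section{Introduction}

A {\em representation} of a graph $G$ over a graph $H$ consists of a subdivision $H'$ of $H$ and, for each $v\in V(G)$, a nonempty set $R_v\subseteq V(H')$ inducing a connected subgraph, such that distinct $u,v$ are adjacent exactly when $R_u\cap R_v\ne\emptyset$. A graph with such a representation is an {\em $H$-graph}; the notion is due to Bir\'o, Hujter and Tuza~\cite{BHT}. Interval graphs arise when $H$ is an edge, and circular-arc graphs when $H$ is a cycle. Every chordal graph is an $H$-graph for some tree $H$, and the least possible number of leaves of this tree is its {\em leafage}.

For fixed $H$, many problems that are tractable in interval graphs, such as independent set and dominating set, remain so in $H$-graphs~\cite{CTVZ,FGR}. Those methods do not apply to Hamiltonicity, for which the following is known:
\begin{itemize}
\item the Hamiltonian cycle problem is NP-complete in chordal graphs~\cite{BB}, so some bound on $H$ is needed;
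\item it is polynomial-time solvable in interval graphs~\cite{Keil} and in circular-arc graphs~\cite{SCH};
\item for fixed $H$ it is polynomial-time solvable given a {\em proper} representation, that is, one in which no $R_u$ contains another $R_v$. This follows from the stronger results of Chaplick, Fomin, Golovach, Knop and Zeman~\cite{CFGKZ}.
\end{itemize}
To our knowledge the problem for general $H$-graphs has remained open, even when $H$ is a fixed tree. We settle it.

\begin{thm}\label{ham}
For every fixed $H$, there is a polynomial-time algorithm that decides whether an $H$-graph, given with a representation, has a Hamiltonian cycle.
\end{thm}

It is customary to take the representation as part of the input, since recognizing $H$-graphs is NP-complete for some fixed $H$~\cite{CTVZ}. For trees this is unnecessary.

\begin{thm}\label{leafage}
For every fixed $\ell$, the Hamiltonian cycle problem is polynomial-time solvable in chordal graphs of leafage at most $\ell$.
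\end{thm}

The same method handles paths.

\begin{thm}\label{paths}
For every fixed $H$, the following can be found in polynomial time in an $H$-graph given with a representation: a longest cycle; a longest path; a longest path between two given vertices; and a smallest set of vertex-disjoint paths covering all vertices.
\end{thm}

Small trees already pose difficulties. Take an interval graph, attach a pendant vertex to each of two vertices $s,t$, and add a vertex adjacent to everything. The result has leafage at most four, and it is Hamiltonian if and only if the interval graph has a Hamiltonian path from $s$ to $t$. The complexity of this special case was asked by Damaschke~\cite{Dam}; see also~\cite{AN,BFGKPP}.

All graphs here are finite, and $G$ is simple. We allow $H$ to have parallel edges, and we assume that it is connected, loopless and has an edge. Nothing is lost, since a representation survives adding edges to $H$ and subdividing its loops. When the vertices of $G$ have weights, the {\em weight} of a cycle is the sum of the weights of its vertices. The three statements above will be deduced from the next one.

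\begin{thm}\label{main}
For every $m\ge1$ there is an algorithm with the following specification.
\begin{itemize}
\item {\bf Input:} An $n$-vertex graph $G$ with integer vertex weights, and a representation of $G$ over a graph with $m$ edges.
\item {\bf Output:} A cycle of $G$ of maximum weight, or the statement that $G$ has no cycle.
\item {\bf Running time:} $O(n^{600m^4})$ arithmetic operations, after polynomial-time preprocessing of the representation.
\end{itemize}
\end{thm}

The main idea comes from the work of Chudnovsky, Scott and Seymour~\cite{CSS} on disjoint paths in tournaments. They list the vertices of an extremal solution one at a time, so that at each moment the listed vertices can be told from the others using a bounded amount of data, with boundedly many exceptions. If the list cannot be continued, there is a cyclic family of large matchings, and rerouting along them improves the solution. Dynamic programming over the polynomially many possible states then finds a solution.

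We use this argument for the vertices $v$ whose set $R_v$ contains a vertex of $H$. These may be numerous, and the edges of $H$ compete for them, which is what prevents us from treating one edge of $H$ at a time. Our \ref{extend} is the counterpart of statement 2.1 of~\cite{CSS}, and uses the same pattern of rerouting; it also resembles Gale's top trading cycles~\cite{SS}. The other vertices are handled in Section~\ref{sec:conf} by the classical 2-opt exchange, together with a decomposition that repeatedly removes the interval ending last. Decompositions of that kind are familiar from scheduling~\cite{Bap} and from the longest path algorithm for interval graphs~\cite{IMN}.

We have not tried to optimize the exponent in \ref{main}, and we do not know whether it can be made independent of $m$.

\section{Marked cycles}

We begin by laying the representation out along a line. Let $d\ge2$. A {\em $d$-model} of $G$ has the following data:
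\begin{itemize}
\item a set $\{1,\ldots,M\}$ of {\em pieces}, where each piece $i$ has an {\em owner} in $V(G)$ and an integer $\lambda(i)$ with $1\le\lambda(i)\le i$;
\item a partition of $V(G)$ into {\em local} and {\em global} vertices;
\item a partition of the pieces into $d$ possibly empty sets of consecutive integers, called {\em tracks}, each equipped with either the increasing or the decreasing order.
\end{itemize}
A piece is local or global according as its owner is. Piece $i$ {\em covers} the integer $x$ if $\lambda(i)\le x\le i$, and two pieces {\em meet} if they cover a common integer. The word ``precedes'' refers to the order of a track, and the symbol $<$ always refers to the usual order of the integers. We require four properties.
\begin{itemize}
\item[(M1)] Two distinct vertices are adjacent if and only if some piece of one meets some piece of the other.
\item[(M2)] Every vertex owns a piece, a local vertex owns only one, and no vertex owns two pieces of the same track.
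\item[(M3)] If $i$ is a global piece and $j>i$ is any piece, then $\lambda(j)\ge\lambda(i)$.
\item[(M4)] If $i,j$ are global pieces of the same track and $i$ precedes $j$, then every piece that meets $j$ also meets $i$.
\end{itemize}
Note that $M\le d|V(G)|$, by (M2).

\begin{thm}\label{model}
From a representation of $G$ over a graph $H$ with $m$ edges, one can construct a $2m$-model of $G$ in polynomial time.
\end{thm}
\Proof
The edges of $H$ correspond to $m$ paths of $H'$. Give these paths disjoint ranges of consecutive integers, and label the vertices of each path in order with the integers of its range. (A vertex of $H$ thus receives one label for each incident edge.) For $v\in V(G)$, each maximal subpath of one of these paths with all its vertices in $R_v$ yields an interval of labels, and we say $v$ owns it. Two vertices are adjacent exactly when they own intersecting intervals.

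Call $v$ global if $R_v$ contains a vertex of $H$, and local otherwise. Since $R_v$ is connected, a local vertex owns just one interval, which contains neither end of its range; and every interval of a global vertex contains an end of its range.

Number the intervals $1,\ldots,M$ in nondecreasing order of right ends, breaking ties in nondecreasing order of left ends. Let $\lambda(i)$ be the least $j$ such that the right end of interval $j$ is at least the left end of interval $i$. Then $\lambda(i)\le i$. For $j<i$, the two intervals intersect if and only if $\lambda(i)\le j$, that is, if and only if pieces $i,j$ meet. This gives (M1).

Consider a range $[\alpha,\beta]$. An interval in it is {\em late} if it contains $\beta$ but not $\alpha$, and {\em early} otherwise. The early intervals are numbered before the late ones. Let the early ones form a track in decreasing order, and the late ones a track in increasing order. Global early intervals all have left end $\alpha$, and late intervals all have right end $\beta$. Hence in either track a global interval contains every global interval that it precedes, which gives (M4). The intervals of one vertex are disjoint, so (M2) holds as well.

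Finally let $i$ be global and $j>i$. The left end of $j$ is at least that of $i$. This is clear if $j$ lies in a later range or $i$ is early; otherwise both are late intervals of one range, and it follows from the tie-breaking rule. As $\lambda$ is a nondecreasing function of the left end, (M3) follows.
\bbox

Until the end of Section~\ref{sec:conf} we fix $G$ and a $d$-model of it. A {\em flag} of a cycle $C$ is a pair $(v,e)$, where $e$ is an edge of $C$ and $v$ is an end of $e$. A {\em marking} of $C$ assigns to each flag $(v,e)$ a piece $p(v,e)$ owned by $v$, so that $p(u,e)$ meets $p(v,e)$ for each edge $e=uv$ of $C$. Every cycle has a marking, by (M1).

We call $p(u,e)$ and $p(v,e)$ the {\em pieces of $e$}, and write $\mu(e)$ for the smaller of them. Both pieces of $e$ cover $\mu(e)$. At most two edges have any given value of $\mu$, because $e$ is incident with the owner of piece $\mu(e)$. For a flag $\varphi=(v,e)$ we put $\mu(\varphi)=\mu(e)$.

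The {\em rank} of a piece is its position in the order of its track. For a marked cycle $C$, define
$$\Phi=\sum_{\varphi\text{ a flag}}\operatorname{rank}(p(\varphi)),
\qquad
\Psi=\sum_{e=uv\in E(C)}\big(p(u,e)-p(v,e)\big)^2 .$$
A marked cycle is {\em optimal} if, among all marked cycles with the same vertex set, it minimizes $\Phi$, and subject to that minimizes $\Psi$. Thus the vertex set of any cycle is the vertex set of an optimal marked cycle.

In the next two sections $C$ is an optimal marked cycle, not necessarily Hamiltonian. We choose a direction around $C$, so that each edge has a tail and a head. A flag $(v,e)$ is {\em outgoing} if $v$ is the tail of $e$, and {\em incoming} otherwise; this is its {\em sense}.

\section{A sweep of the global vertices}

Let $c=2d^2(d+1)$. A set $I$ of pieces is {\em initial} if its intersection with each track is an initial segment of that track, in the order of the track. Let $O(I)$ be the set of global vertices that own a piece in $I$. Following the terminology of~\cite{CSS}, we call a pair $(I,Z)$ {\em acceptable} if $I$ is initial, $Z\subseteq O(I)$, and
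\begin{itemize}
\item $p(v,e)\in I$ for every flag $(v,e)$ with $v\in Z$;
\item in each track, at most $c$ global pieces belong to $I$ and have their owner outside $Z$.
\end{itemize}
The pair $(\emptyset,\emptyset)$ is acceptable. So is the {\em full} pair, which consists of all pieces and all global vertices.

\begin{thm}\label{extend}
If $(I,Z)$ is acceptable and not full, then one can add a piece to $I$, or a vertex to $Z$, and obtain an acceptable pair.
\end{thm}
\Proof
Suppose neither is possible. Call a track {\em open} if it is not included in $I$. Some track is open, for otherwise any global vertex outside $Z$ could be added to $Z$.

\step{1}{There are distinct tracks $J_1,\ldots,J_h$ with $2\le h\le d$, and sets $F_1,\ldots,F_h$ of flags, with the following properties (subscripts are read modulo $h$). Each $F_a$ consists of at least $h(h+1)$ flags of the same sense; and if $(v,e)\in F_a$, then $v$ is global, $v$ owns a piece in $J_a\cap I$, and $p(v,e)\in J_{a+1}\setminus I$.}
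Let $J$ be an open track. Its next piece cannot be added to $I$, so exactly $c$ global pieces of $J\cap I$ have owners outside $Z$. These $c$ owners are distinct, by (M2). None of them can be added to $Z$, so each is in a flag whose piece is not in $I$. That piece lies in an open track, which is different from $J$ by (M2). At least $c/(2d)=d(d+1)$ of these $c$ flags have the same sense and have their pieces in the same track; call this track $\theta(J)$. The map $\theta$ sends open tracks to open tracks and has no fixed point. Any cycle of $\theta$ gives (1).

\medskip
Let $E_a$ be the set of edges of the flags in $F_a$. Distinct flags of the same sense have distinct edges, so $|E_a|\ge h(h+1)$.

\step{2}{There are vertex-disjoint subpaths $P_1,\ldots,P_h$ of $C$ such that $P_a$ contains exactly $h$ edges of $E_a$, including its first and last edges.}
Delete one edge of $C$ to obtain a path $P$. It contains at least $(h-1)(h+1)+h$ edges of each $E_a$. Take the shortest initial subpath of $P$ that contains $h$ edges of some $E_a$, assign it to that index $a$, and delete its vertices from $P$. Every other $E_b$ loses at most $h+1$ edges. Repeat with the remaining path and the remaining indices. In each of the $h$ rounds, every remaining index still has at least $h$ edges, so every index receives a path. Trimming these paths gives (2).

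\medskip
Write the edges of $E_a$ in $P_a$ as $e_{a,s}=v_{a,s}u_{a,s}$ for $1\le s\le h$, where $(v_{a,s},e_{a,s})\in F_a$. These flags have the same sense, so we may number them so that $P_a$, read in a suitable direction, starts at $v_{a,1}$, ends at $u_{a,h}$, and visits
$$v_{a,1},\ u_{a,1},\ v_{a,2},\ u_{a,2},\ \ldots,\ v_{a,h},\ u_{a,h}$$
in this order. For $1\le s<h$, let $Q_{a,s}$ be its subpath from $u_{a,s}$ to $v_{a,s+1}$, which may be a single vertex.

Let $1\le a,s\le h$. The vertex $v_{a+1,s}$ owns a piece $q_{a,s}\in J_{a+1}\cap I$. This piece precedes $p(v_{a,s},e_{a,s})$, which lies in $J_{a+1}\setminus I$, and both are global. By (M4), $q_{a,s}$ meets $p(u_{a,s},e_{a,s})$. Hence $u_{a,s}v_{a+1,s}$ is an edge of $G$, and it can be marked with these two pieces.

Delete all the edges $e_{a,s}$ from $C$, and add all the edges $u_{a,s}v_{a+1,s}$. Starting at $v_{a,1}$, the new edges lead through
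$$Q_{a-1,1},\ Q_{a-2,2},\ \ldots,\ Q_{a-h+1,h-1}$$
in turn, and then to $u_{a-h,h}=u_{a,h}$. This is a path $P_a'$ with the same ends as $P_a$. Each $Q_{b,s}$ lies in exactly one of these paths, namely $P'_{b+s}$. So $P_1',\ldots,P_h'$ are vertex-disjoint and together have the same vertices as $P_1,\ldots,P_h$. We have therefore obtained a marked cycle with vertex set $V(C)$.

In the sum $\Phi$, each piece $p(v_{a,s},e_{a,s})$ has been replaced by $q_{a,s}$, which has smaller rank, and the other terms are unchanged. This contradicts the optimality of $C$.
\bbox

Applying \ref{extend} repeatedly gives the following.

\begin{thm}\label{sweep}
There is a sequence of acceptable pairs, from $(\emptyset,\emptyset)$ to the full pair, in which each term is obtained from the previous one by adding one piece or one vertex.
\end{thm}

\section{Confusion and buildable sets}\label{sec:conf}

Next we fit the local vertices into this sweep. Let us say that a flag $\psi$ {\em confuses} a flag $\varphi$ if
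$$p(\psi)<p(\varphi)\qquad\text{and}\qquad \lambda(p(\psi))\le\mu(\varphi)<\mu(\psi).$$
Informally, the piece of $\psi$ ends before that of $\varphi$ and is already available at the point $\mu(\varphi)$, yet it is used further to the right. We shall see that this is rare.

\begin{thm}\label{sense}
If $\psi$ confuses $\varphi$, then they have the same sense.
\end{thm}
\Proof
Let $\varphi=(u,e)$ and $\psi=(v,f)$, where $e=uu'$ and $f=vv'$. Put
$$i=p(u,e),\quad i'=p(u',e),\quad j=p(v,f),\quad j'=p(v',f).$$
We have $\mu(e)<\mu(f)\le j<i$. Consequently $e\ne f$, $\mu(e)=i'$, and $j'>i'$. Moreover $j$ covers $\mu(e)$ and $i$ covers $\mu(f)$; so $j$ meets $i'$, and $i$ meets $j'$.

Suppose the senses differ. Then one of the pairs $\{u,v'\}$, $\{v,u'\}$ consists of the tails of $e,f$, and the other of their heads. Deleting $e,f$ and adding $uv',vu'$ therefore gives a cycle with vertex set $V(C)$. (If $e,f$ share an end, this cycle is $C$ itself, and only the marking will change.) Mark $uv'$ with $i,j'$, and mark $vu'$ with $j,i'$. Then $\Phi$ is unchanged, while $\Psi$ changes by
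$$(i-j')^2+(j-i')^2-(i-i')^2-(j-j')^2=-2(i-j)(j'-i')<0,$$
contrary to optimality.
\bbox

\begin{thm}\label{one}
Every flag is confused by at most one flag.
\end{thm}
\Proof
Suppose that distinct flags $\psi_1,\psi_2$ confuse $\varphi$, and put $i=p(\varphi)$ and $x=\mu(\varphi)$. Reversing the direction of $C$ if necessary, we may assume that $\varphi$ is outgoing. By \ref{sense}, $\psi_1,\psi_2$ are outgoing, and no incoming flag confuses $\varphi$. For an edge $f=uv$ with tail $u$, call $p(u,f)$ its {\em tail piece} and $p(v,f)$ its {\em head piece}.

\step{1}{Let $f$ be an edge of $C$ with $\mu(f)>x$ and with head piece $j<i$, and let $f'$ be the next edge of $C$. Then $\lambda(j)>x$, the tail piece of $f'$ is $j$, and $\mu(f')>x$.}
The incoming flag of $f$ does not confuse $\varphi$, so $\lambda(j)>x\ge\lambda(i)$. As $i>j$, (M3) shows that $j$ is local. Its owner has no other piece, so $j$ is the tail piece of $f'$, and $\mu(f')\ge\lambda(j)>x$. Thus (1) holds.

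\medskip
For $k=1,2$, follow $C$ forwards, starting with the edge of $\psi_k$ and stopping with the first edge $g_k$ whose head piece is at least $i$. Such an edge exists, since otherwise (1) would give $\mu(f)>x$ for all edges $f$ of $C$, including the edge of $\varphi$. Let $W_k$ be the sequence of edges traversed. By (1) and the definition of confusion:
\begin{itemize}
\item every edge $f$ of $W_k$ has $\mu(f)>x$, and its tail piece is less than $i$;
\item the head piece of each edge of $W_k$ other than $g_k$ is the tail piece of the next;
\item the first edge of $W_k$ is the only one whose tail piece $j$ has $\lambda(j)\le x$.
\end{itemize}
By the last of these, $g_k$ determines the first edge of $W_k$. Since $\psi_1\ne\psi_2$, it follows that $g_1\ne g_2$. Now $\mu(g_k)$ is the tail piece of $g_k$, and $g_1,g_2$ have different tails, so $\mu(g_1)\ne\mu(g_2)$. By symmetry we may assume that $\mu(g_1)<\mu(g_2)$.

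Let $f$ be the first edge of $W_2$ with $\mu(f)>\mu(g_1)$, and let $j$ be its tail piece. If $f$ is the first edge of $W_2$, then $\lambda(j)\le x<\mu(g_1)$. If not, $j$ is a piece of the preceding edge $f^-$, and $\lambda(j)\le\mu(f^-)\le\mu(g_1)$. Also $j<i$, whereas the head piece of $g_1$ is at least $i$. So the outgoing flag of $f$ confuses the incoming flag of $g_1$, contrary to \ref{sense}.
\bbox

We now describe the sets that the algorithm will examine. A {\em box} is a set of pieces of the form
$$\{i:\ s<i\le t,\ \ a<\lambda(i)\le b\},\qquad\text{where } s,t,a,b\in\{0,\ldots,M\}.$$
For a set $B$ of pieces, $\loc(B)$ is the set of local vertices whose piece is in $B$. Let $\mathcal S$ consist of all one-vertex subsets of $V(G)$, together with all sets
$$(O(I)\setminus W)\cup\loc(B),$$
where $I$ is initial, $W$ is a set of at most $dc$ vertices, and $B$ is a union of at most $2d$ boxes. This family depends only on the model, and not on $C$.

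Let $w=2dc+8d$. A set $S\subseteq V(G)$ is {\em thin} if $S\in\mathcal S$ and at most $w$ edges of $C$ have exactly one end in $S$. Recursively, $S$ is {\em buildable} if it is thin and either $|S|\le1$ or $S$ is the union of two disjoint nonempty buildable sets. All sets of size at most one are buildable. A thin set that is the union of two disjoint buildable sets is buildable, even if one of them is empty.

An edge of $C$ {\em leaves} a set $B$ of pieces if exactly one of its two pieces is in $B$.

\begin{thm}\label{layers}
The pieces can be partitioned into possibly empty sets $D_1,\ldots,D_M$ such that
\begin{itemize}
\item every global piece $i$ belongs to $D_i$;
\item for $0\le s\le t\le M$, the set $D_{s+1}\cup\cdots\cup D_t$ is a union of two boxes, and at most eight edges leave it;
\item each of the sets $\loc(D_t)$ is buildable.
\end{itemize}
\end{thm}
\Proof
For $0\le t\le M$, let
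$$X_t=\{0,M\}\cup\{\mu(\varphi):\ \varphi\text{ is a flag with }p(\varphi)>t\}.$$
A {\em $t$-block} is a box $\{i\le t:\ a<\lambda(i)\le b\}$, where $a<b$ are consecutive members of $X_t$. The $t$-blocks partition $\{1,\ldots,t\}$. For $t\ge1$ we have $X_t\subseteq X_{t-1}$, and $|X_{t-1}\setminus X_t|\le2$ because at most two flags have piece $t$. Hence, if $B$ is a $t$-block, then $B\setminus\{t\}$ is the union of at most three $(t-1)$-blocks.

\step{1}{At most four edges leave any $t$-block.}
First, for each $x\in X_t$ there is at most one flag $\psi$ with $p(\psi)\le t$ and $\lambda(p(\psi))\le x<\mu(\psi)$. Indeed, there is none if $x\in\{0,M\}$. Otherwise $x=\mu(\varphi)$ for some flag $\varphi$ with $p(\varphi)>t$, every such $\psi$ confuses $\varphi$, and \ref{one} applies.

Let $B$ be the $t$-block given by $a,b$, and let $e$ have pieces $i\in B$ and $j\notin B$. Then $\mu(e)\ge\lambda(i)>a$, and there are three cases.
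\begin{itemize}
\item If $\mu(e)>b$, then $i\le t$ and $\lambda(i)\le b<\mu(e)$. At most one edge is of this kind.
\item If $\mu(e)\le b$ and $j\le t$, then $\lambda(j)\le\mu(e)\le b$. Since $j\notin B$, we get $\lambda(j)\le a<\mu(e)$. At most one edge is of this kind.
\item If $\mu(e)\le b$ and $j>t$, then $\mu(e)\in X_t$, and so $\mu(e)=b$. At most two edges are of this kind.
\end{itemize}
Together these give (1).

\step{2}{Let $B$ be the union of at most four disjoint boxes. Suppose that each of these boxes $B'$ contains only local pieces, is left by at most four edges, and has $\loc(B')$ buildable. Then $\loc(B)$ is buildable.}
Let $U$ be the union of some of the boxes. Then $\loc(U)\in\mathcal S$, since $4\le2d$. As $U$ contains only local pieces, an edge of $C$ has exactly one end in $\loc(U)$ if and only if it leaves $U$. There are at most $16\le w$ such edges, so $\loc(U)$ is thin. Adding the boxes one at a time gives (2).

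\step{3}{If a $t$-block $B$ contains only local pieces, then $\loc(B)$ is buildable.}
We use induction on $t$; the $0$-blocks are empty. For $t\ge1$, $B$ is the disjoint union of at most three $(t-1)$-blocks and possibly $\{t\}$. The set $\{t\}$ is a box left by at most two edges. So (3) follows from (1), (2) and the inductive hypothesis.

\medskip
Let $b_t$ be the least positive member of $X_t$, and let $\Lambda_t=\{i\le t:\ \lambda(i)\le b_t\}$; this is a $t$-block. Since $b_0\le b_1\le\cdots\le b_M=M$, we have
$$\emptyset=\Lambda_0\subseteq\Lambda_1\subseteq\cdots\subseteq\Lambda_M=\{1,\ldots,M\}.$$
Define $D_t=\Lambda_t\setminus\Lambda_{t-1}$.

Let $i$ be a global piece. By (M3), every flag $\varphi$ with $p(\varphi)>i$ satisfies $\mu(\varphi)\ge\lambda(p(\varphi))\ge\lambda(i)$. Thus $b_i\ge\lambda(i)$, and $i\in\Lambda_i$. Since $i\notin\Lambda_{i-1}$, the first assertion holds.

Next, $D_{s+1}\cup\cdots\cup D_t=\Lambda_t\setminus\Lambda_s$ is the union of the boxes
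$$\{i:\ s<i\le t,\ \lambda(i)\le b_t\}\qquad\text{and}\qquad\{i\le s:\ b_s<\lambda(i)\le b_t\}.$$
An edge leaving it also leaves $\Lambda_s$ or $\Lambda_t$, so the second assertion follows from (1).

Finally, $D_t\setminus\{t\}$ is the union of at most two $(t-1)$-blocks, and by the first assertion these contain only local pieces. The local pieces of $D_t$ therefore consist of these blocks and possibly $t$. By (1), (2) and (3), $\loc(D_t)$ is buildable.
\bbox

Combining this with the sweep, we obtain the structural result on which the algorithm rests.

\begin{thm}\label{build}
For every optimal marked cycle, $V(G)$ is buildable.
\end{thm}
\Proof
Take $D_1,\ldots,D_M$ as in \ref{layers}. For an acceptable pair $(I,Z)$, put
$$D(I)=\bigcup_{t\in I}D_t,\qquad S(I,Z)=Z\cup\loc(D(I)).$$

\step{1}{$S(I,Z)$ is thin.}
The set $I$ is the union of at most $d$ sets of consecutive integers. By \ref{layers}, $D(I)$ is a union of at most $2d$ boxes, and at most $8d$ edges leave it. Also $|O(I)\setminus Z|\le dc$, by acceptability. Hence $S(I,Z)\in\mathcal S$.

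Let $e$ be an edge of $C$ that has exactly one end in $S(I,Z)$ but does not leave $D(I)$. Then for some end $v$ of $e$, exactly one of the statements ``$v\in S(I,Z)$'' and ``$p(v,e)\in D(I)$'' is true. This vertex $v$ must be global. By \ref{layers}, a global piece is in $D(I)$ if and only if it is in $I$; and $v\in Z$ would imply $p(v,e)\in I$. So $v\notin Z$ and $p(v,e)\in I$, whence $v\in O(I)\setminus Z$. There are at most $2dc$ such edges $e$. As $8d+2dc=w$, (1) follows.

\medskip
Now follow the sequence given by \ref{sweep}. The set $S(I,Z)$ starts empty and finishes as $V(G)$. At each step it gains either one new vertex, or a set $\loc(D_t)$ disjoint from it, and in both cases the added set is buildable. By (1) and induction, $S(I,Z)$ is buildable throughout.
\bbox

\section{The algorithm}

It remains to search through all the ways of building $V(G)$. A {\em fragment} on a set $S\subseteq V(G)$ is a set $F$ of edges of $G$, each with an end in $S$, such that
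\begin{itemize}
\item every vertex of $S$ is incident with zero or two edges of $F$;
\item at most $w$ edges of $F$ have an end outside $S$ (we call these {\em loose});
\item the other edges of $F$ contain at most one cycle.
\end{itemize}
Consider the graph formed by the vertices of $S$ incident with $F$ and the edges of $F$ that are not loose. The {\em weight} of $F$ is the total weight of its vertices. Each of its components is a cycle or a path, and each path component is incident with exactly two loose edges. The {\em type} of $F$ consists of these pairs of loose edges, together with the number of cycle components. The fragments on $V(G)$ are just the empty set and the edge sets of cycles.

Let $F_1,F_2$ be fragments on disjoint sets $S_1,S_2$. They {\em agree} if they contain the same edges between $S_1$ and $S_2$. In that case every vertex of $S_1\cup S_2$ is incident with zero or two edges of $F_1\cup F_2$, and the new components are obtained by joining path components along the common loose edges. Therefore the types of $F_1,F_2$ determine whether they agree, whether their union is then a fragment on $S_1\cup S_2$, and if so, its type. The weight of the union is the sum of the two weights.

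\bigskip
\noindent{\bf Proof of \ref{main}.}\ \
Put $d=2m$. The algorithm keeps a table holding at most one fragment for each $S\in\mathcal S$ and each type.
\begin{itemize}
\item Construct a $d$-model by \ref{model}, and list the members of $\mathcal S$.
\item For each one-vertex set, store all the fragments on it. (They have distinct types.)
\item Process the larger sets $S\in\mathcal S$ in order of size. For every partition of $S$ into nonempty sets $S_1,S_2\in\mathcal S$, and all stored fragments $F_1$ on $S_1$ and $F_2$ on $S_2$ that agree, test whether $F_1\cup F_2$ is a fragment on $S$. For each type that arises, store a heaviest such union.
\item If a nonempty fragment on $V(G)$ is stored, output its cycle. Otherwise report that $G$ has no cycle.
\end{itemize}

Anything output is a cycle of $G$. Conversely, suppose $G$ has a cycle, and let $C$ be an optimal marked cycle on the vertex set of a cycle of maximum weight. For $S\subseteq V(G)$, let $C_S$ be the set of edges of $C$ with an end in $S$. If $S$ is thin, $C_S$ is a fragment on $S$.

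We claim that for every nonempty buildable $S$, the table holds a fragment on $S$ with the type of $C_S$ and at least its weight. This is clear if $|S|=1$. Otherwise $S$ is partitioned into nonempty buildable sets $S_1,S_2$. The fragments $C_{S_1},C_{S_2}$ agree, and their union is $C_S$. By induction the table holds fragments on $S_1,S_2$ of the same types and at least the same weights. These also agree, and their union is a fragment with the type of $C_S$ and at least its weight, so the claim holds for $S$. By \ref{build} we may take $S=V(G)$, and so the output has maximum weight.

For the running time, recall that $M\le dn$. There are $O(n^d)$ initial sets, $O(n^{dc})$ choices of $W$, and $O(n^4)$ boxes. Hence $\mathcal S$ has $O(n^{dc+9d})$ members. Each member has $O(n^{2w})$ types, so the table has $N=O(n^{dc+9d+2w})$ entries. Listing $\mathcal S$ and examining all pairs of entries takes $O(N^2n^3)$ operations. The exponent of $n$ is
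$$2(dc+9d+2w)+3=10dc+50d+3=320m^4+160m^3+100m+3\le600m^4,$$
as required.
\bbox

\noindent{\bf Proofs of \ref{ham}, \ref{leafage} and \ref{paths}.}\ \
With all weights equal to one, \ref{main} finds a longest cycle, and this gives \ref{ham}.

Habib and Stacho~\cite{HS} showed that, given a chordal graph, one can find in polynomial time a representation of it in a tree with the minimum number of leaves. A tree with an edge and at most $\ell$ leaves is a subdivision of a tree with at most $2\ell-3$ edges. So \ref{leafage} follows from \ref{main}.

For a longest path between distinct vertices $s,t$, choose $x\in R_s$ and $y\in R_t$. Add to $H'$ two new vertices $a,b$ and the edges $xa,ab,by$. Add $a$ to $R_s$ and $b$ to $R_t$, and create a new vertex $z$ of $G$ with $R_z=\{a,b\}$. The only neighbours of $z$ are $s$ and $t$, and the new graph is represented over a graph with at most $m+4$ edges. Give $z$ weight $n+1$ and every other vertex weight one. If $G$ has a path from $s$ to $t$, then a heaviest cycle consists of $z$ and a longest such path. Trying all $s,t$ gives a longest path of $G$.

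Lastly, we may assume $n\ge2$. For $1\le q\le n$, add to $G$ a set of $q$ new vertices $v$, each with $R_v=V(H')$. The result is an $H$-graph, and it is Hamiltonian if and only if $V(G)$ can be covered by at most $q$ vertex-disjoint paths of $G$. Take the least such $q$, and delete the new vertices from a Hamiltonian cycle. This completes the proof of \ref{paths}.
\bbox

\end{document}
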